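\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The basins of random zeroes:\\ a short proof of the partition and tail theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the Gaussian entire function and let $U(z)=\log|f(z)|-\frac12|z|^2$. Nazarov, Sodin and Volberg proved that the gradient flow of $U$ divides the plane into bounded basins of equal area, and determined the tails of the diameter of a basin, of the distance to the sink, and of the diameter of the core. We give short proofs of these theorems, with the same upper and lower bounds.

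The upper bounds come from one estimate: the bounded function $\arctan e^U$ is very unlikely to have small variation along a long curve. It is proved by a first moment argument and needs no approximation by independent functions.
\end{abstract}

\section{Introduction and main results}

A transportation of the area measure $m_2$ to a stationary point process in the plane divides the plane into cells of equal area, one for each point. The smaller the cells can be made, the more evenly the points are spread. We are concerned with the zero set $\cZ$ of the Gaussian Entire Function (G.E.F.)
\[
f(z)=\sum_{k\ge0}\xi_k\frac{z^k}{\sqrt{k!}}\,,
\]
whose coefficients $\xi_k$ are independent with density $\frac1\pi e^{-|z|^2}$. Sodin and Tsirelson \cite{ST} showed that a well localized transportation to $\cZ$ exists. They also proposed an explicit one, which Nazarov, Sodin and Volberg analysed in \cite{NSV}.

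Put $U(z)=\log|f(z)|-\frac12|z|^2$, and let $\phi_t$ be the flow of the equation $\dot Z=-\nabla U(Z)$ on $\C\setminus\cZ$. Its non-constant trajectories are the \emph{gradient curves}. A compact piece of a gradient curve is a \emph{gradient arc}.

\begin{definition}[the basin]
For $a\in\cZ$, the basin $B(a)$ consists of $a$ and of all points whose forward trajectories tend to $a$.
\end{definition}

The next five theorems are those of \cite{NSV}. Throughout, $c$ and $C$ are positive absolute constants whose values may vary, and $D(w,r)$ is the disk with center $w$ and radius $r$.

\begin{theorem}[partition]\label{t.part}
Almost surely, every basin is a bounded open set of area $\pi$, whose boundary consists of finitely many smooth gradient curves and their endpoints. The basins and their boundaries cover $\C$.
\end{theorem}

Since $U$ is stationary, it follows by Fubini's theorem that a fixed point $z$ almost surely lies in a basin. We call this basin $B_z$, and its zero $a_z$.

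\begin{theorem}[diameter of the basin]\label{t.diam}
For $z\in\C$ and $R\ge1$,
\[
ce^{-CR(\log R)^{3/2}}\le\PP\{\diam B_z>R\}\le Ce^{-cR(\log R)^{3/2}}.
\]
\end{theorem}

\begin{theorem}[long gradient curve]\label{t.long}
For $R\ge1$, the boundaries of the squares $[-R,R]^2$ and $[-2R,2R]^2$ are joined by a gradient curve with probability at most $Ce^{-cR(\log R)^{3/2}}$.
\end{theorem}

\begin{theorem}[distance to the sink]\label{t.dist}
For $z\in\C$ and $R\ge1$,
\[
ce^{-CR^{8/5}}\le\PP\{|z-a_z|>R\}\le Ce^{-cR^{8/5}}.
\]
\end{theorem}

\begin{theorem}[diameter of the core]\label{t.core}
For $z\in\C$, $0<\eps<\pi$ and $R\ge1$,
\[
c(\eps)e^{-C(\eps)R^4}\le\PP\{m_2(B_z\setminus D(a_z,R))\ge\eps\}\le C(\eps)e^{-c(\eps)R^4}.
\]
\end{theorem}

(For $\eps\ge\pi$ the last event has probability zero.)

Most of the difficulty in \cite{NSV} lies in Theorem~\ref{t.long}. The proof there uses an almost independence theorem, a harmonic measure argument for curves on which $U$ is very negative, two determinant estimates, and a discretization on three scales. The first arXiv version of \cite{NSV} has an easier argument that gives only $Ce^{-cR\sqrt{\log R}}$. Related methods were applied to Poisson points by Chatterjee, Peled, Peres and Romik \cite{CPPR}. We know of no other proof of the sharp bound.

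We derive the partition theorem and all the upper bounds from one statement about the function
\[
V=\arctan e^{U}.
\]

\begin{theorem}[curves of small variation]\label{t.key}
Let $R$ exceed a large absolute constant, and let $M\ge0$. The probability that some rectifiable curve $\gamma$ meets $D(0,R^4)$ and satisfies
\[
\diam\gamma>R,\qquad \int_\gamma|\nabla V|\,|dz|\le 2e^{-M}
\]
is at most $\exp\bigl(-cR(M+\log R)^{3/2}\bigr)$.
\end{theorem}

On a gradient arc $V$ is monotone, and the integral is the difference of its values at the two ends. So the integral condition holds with $M=0$ for \emph{every} gradient arc. It holds with a given $M$ for every gradient arc on which $U\le-M$, and for every one on which $U\ge M$. We therefore need no separate estimates on the size of $U$.

Two more devices keep the proof short. A single test function bounds the joint density of the first three Taylor coefficients of $f$ at many points by a product density (Section~\ref{s.dens}). This takes the place of both the almost independence theorem and the determinant computations. A Sobolev inequality on circles then turns the existence of $\gamma$ into a lower bound for a product of area integrals, to which we apply Markov's inequality (Section~\ref{s.key}). This takes the place of the microscopic discretization.

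Several ideas come from \cite{NSV}: the shifted Taylor coefficients, the plan of making the curve cross many closely spaced fences and estimating a Gaussian density at the crossings, the Cauchy--Schwarz step in Lemma~\ref{l.slow}, and the use of a channel with slow drift and of overcrowding for the lower bounds. Our channel is a different one, with a linear flow. Canonical products are a classical tool for interpolation in the Fock space \cite{SW}. The computation of the area by Liouville's theorem follows \cite{CPPR}; see also \cite[Chapter~8]{HKPV} and \cite[Section~2]{HPZ}. No result of these papers is assumed. Besides textbook analysis we use only \v Sid\'ak's inequality and the Cameron--Martin formula, both stated in Section~\ref{s.low} and needed only for the lower bounds.

By stationarity we may take $z=0$ in the theorems. By adjusting the constants, and by monotonicity in $R$, we may always assume that $R$ is large.

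\section{Preliminaries}

\subsection{Shifts}

Let $\cH$ be the Hilbert space of entire functions with the norm $\|h\|^2=\frac1\pi\int|h|^2e^{-|z|^2}dm_2$. The functions $e_k=z^k/\sqrt{k!}$ form an orthonormal basis. The shift $T_wh(z)=h(w+z)e^{-z\bar w-|w|^2/2}$ satisfies
\begin{equation}\label{e.shift}
|T_wh(z)|\,e^{-|z|^2/2}=|h(w+z)|\,e^{-|w+z|^2/2},
\end{equation}
and $T_zT_w$ is a unimodular multiple of $T_{z+w}$. In particular, $T_w$ is unitary on $\cH$. Write
\[
T_wf=\sum_k\xi_k(w)e_k,\qquad v_{w,k}=T_w^{-1}e_k .
\]
Then $\xi_k(w)=\sum_l\xi_l\langle e_l,v_{w,k}\rangle$. These variables are jointly complex Gaussian, and
\begin{equation}\label{e.cov}
\Ex\,\xi_k(w)\overline{\xi_l(w')}=\langle v_{w',l},v_{w,k}\rangle .
\end{equation}
Thus $T_wf$ is again a G.E.F., and $U$ is stationary by \eqref{e.shift}. Explicitly,
\[
\xi_0(z)=f(z)e^{-|z|^2/2},\qquad \xi_1(z)=\bigl(f'(z)-\bar zf(z)\bigr)e^{-|z|^2/2},
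\]
so that $e^U=|\xi_0(\cdot)|$ and $\nabla U=\overline{\xi_1(\cdot)/\xi_0(\cdot)}$.

\subsection{Critical points}

The next lemma is a variant of \cite[Lemma~7.2]{NSV}.

\begin{lemma}\label{l.sard}
Almost surely, the zeroes of $f$ are simple. The zeroes of $\xi_1(\cdot)$ form a locally finite set, and they are exactly the critical points of $U$. Each of them is a non-degenerate saddle or maximum.
\end{lemma}

\begin{proof}
The function $g=f-f(0)$ is independent of $f(0)$. For $z\ne0$ we have $f'-\bar zf=\bar z\,(\Phi-f(0))$, where $\Phi=g'/\bar z-g$. Condition on $g$. By Sard's theorem, $f(0)$ is almost surely a regular value of $-g$ and of $\Phi$. Also $f'(0)\ne0$ almost surely. So the zeroes of $f$ are simple, and the real differential of $f'-\bar zf$ is invertible at each of its zeroes. The two functions have no common zero. Hence the zeroes of $\xi_1(\cdot)$ are isolated and are the critical points of $U$, all non-degenerate. There are no minima, since $\Delta U=-2$ off $\cZ$.
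\end{proof}

From now on we assume that the conclusion of this lemma holds.

\subsection{The gradient of $V$}

Put $\xi(z)=(\xi_0(z),\xi_1(z),\xi_2(z))\in\C^3$. In this subsection $\xi$ and $\xi_k$ denote functions of $z$. Define
\[
p=\frac{|\xi_1|}{1+|\xi_0|^2}\,,\qquad W=(1+|\xi|^2)\,|\xi_1|^{-3/2}.
\]

\begin{lemma}\label{l.grad}
We have $|\nabla V|=p$ off $\cZ$. Off the zeroes of $\xi_1$, the function $\psi=p^{-1/2}$ is smooth and satisfies $\psi\le W$ and $|\nabla\psi|\le2W$.
\end{lemma}

On $\cZ$ we understand $|\nabla V|$ to mean $p$.

\begin{proof}
We have $|\nabla|\xi_0||=e^U|\nabla U|=|\xi_1|$, which gives the first claim. Next,
\[
\xi_1(z)=\xi_1(0)+\sqrt2\,\xi_2(0)z-\xi_0(0)\bar z+O(|z|^2).
\]
Hence $|\nabla|\xi_1||\le|\xi_0|+\sqrt2|\xi_2|\le2|\xi|$ at the origin. Replacing $f$ by $T_wf$ translates each function $|\xi_k|$ by $w$, so this inequality holds wherever $\xi_1\ne0$. For $\psi=(1+|\xi_0|^2)^{1/2}|\xi_1|^{-1/2}$ we now get $\psi\le W$ and
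\[
|\nabla\psi|\le|\xi_1|^{1/2}+(1+|\xi_0|^2)^{1/2}\,|\xi|\,|\xi_1|^{-3/2}\le2W.\qedhere
\]
\end{proof}

\section{A bound for the joint density}\label{s.dens}

Let $0<\la\le1$. We call a sequence $z_1,\dots,z_n$ \emph{$\la$-spread} if $|z_i-z_j|\ge\la|i-j|$ for all $i,j$.

\begin{lemma}[product bound]\label{l.dens}
If $z_1,\dots,z_n$ is $\la$-spread, then the vector $(\xi(z_1),\dots,\xi(z_n))$ has a density on $\C^{3n}$, and its value at $x$ is at most $e^{Cn/\la^2}e^{-c\la|x|^2}$.
\end{lemma}

\begin{proof}
By \eqref{e.cov}, the covariance matrix $\Gamma$ is the Gram matrix of the vectors $v_{z_i,k}$, $1\le i\le n$, $0\le k\le2$. When $\Gamma$ is invertible, the density is $\pi^{-3n}(\det\Gamma)^{-1}e^{-\langle\Gamma^{-1}x,x\rangle}$. So it suffices to prove that
\[
\|\Gamma\|\le C/\la\qquad\text{and}\qquad\det\Gamma\ge e^{-Cn/\la^2}.
\]

\emph{The norm.} The $e_k$ are also orthogonal in $L^2(D(0,1),e^{-|z|^2}dm_2)$. With \eqref{e.shift}, this gives for $h\in\cH$
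\[
\sum_{k\le2}|\langle h,v_{w,k}\rangle|^2=\sum_{k\le2}|\langle T_wh,e_k\rangle|^2\le C\int_{D(w,1)}|h|^2e^{-|z|^2}dm_2 .
\]
No point lies in more than $3/\la$ of the disks $D(z_i,1)$. Hence $\sum_{i,k}|\langle h,v_{z_i,k}\rangle|^2\le C\la^{-1}\|h\|^2$, that is, $\|\Gamma\|\le C/\la$.

\emph{The determinant.} Order the pairs $(i,k)$ lexicographically. Then $\det\Gamma=\prod d_{i,k}^2$, where $d_{i,k}$ is the distance from $v_{z_i,k}$ to the span of the preceding vectors. Fix $i$, put $\zeta_j=z_{i-j}-z_i$ for $1\le j<i$, and let $q=\lceil12/\la^2\rceil$. Consider
\[
G(z)=\prod_{j\le q}\Bigl(1-\frac z{\zeta_j}\Bigr)\prod_{j>q}\Bigl(1-\frac z{\zeta_j}\Bigr)e^{z/\zeta_j},
\]
where only the indices $1\le j<i$ occur. We have $|\zeta_j|\ge\la j$, and
\[
\log|1-u|\le\log(1+|u|)\le\sqrt{|u|},\qquad \log|(1-u)e^u|\le\tfrac12|u|^2 .
\]
Therefore, with $t=|z|/\la$,
\[
\log|G(z)|\le\sum_{j\le q}\sqrt{\frac tj}+\sum_{j>q}\frac{t^2}{2j^2}
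\le2\sqrt{qt}+\frac{t^2}{2q}\le\frac{3q}2+\frac{t^2}q\le\frac{3q}2+\frac{|z|^2}{12}.
\]
It follows that $\|z^kG^3\|^2\le Ce^{9q}$ for $k\le2$.

Let $h=T_{z_i}^{-1}(z^kG^3)$. By \eqref{e.shift}, $h$ vanishes to order at least three at $z_1,\dots,z_{i-1}$. Moreover, $T_{z_i}h=z^k+O(z^{k+1})$. Thus $h$ is orthogonal to all the vectors preceding $v_{z_i,k}$, while $\langle h,v_{z_i,k}\rangle=\sqrt{k!}\ge1$. We conclude that $d_{i,k}\ge1/\|h\|\ge e^{-C/\la^2}$.
\end{proof}

\begin{corollary}\label{c.mom}
If $z_1,\dots,z_n$ is $\la$-spread, then $\Ex\prod_iW(z_i)\le e^{Cn/\la^2}$.
\end{corollary}

\begin{proof}
The function $|x_1|^{-3/2}$ is locally integrable on $\C$. By scaling, the integral of $(1+|x|^2)|x_1|^{-3/2}e^{-c\la|x|^2}$ over $x=(x_0,x_1,x_2)\in\C^3$ is at most $C\la^{-4}\le e^{C/\la^2}$. Now apply Lemma~\ref{l.dens}.
\end{proof}

\section{The long gradient curve theorem}\label{s.key}

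\subsection{Crossing one annulus}

\begin{lemma}\label{l.cross}
Let $0<\la\le1$ and $\rho\ge\la$. If a rectifiable curve $\gamma$ meets both boundary circles of $A=\{\rho\le|z-w|\le\rho+\la\}$, then
\[
\int_AW\,dm_2\ge\frac{\la^{5/2}}3\Bigl(\int_{\gamma\cap A}p\,|dz|\Bigr)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $\rho\le r\le\rho+\la$, let $\mu(r)$ be the minimum of $p$ on the circle $C_r=\{|z-w|=r\}$. All but finitely many of these circles avoid the zeroes of $\xi_1(\cdot)$. On such a circle, Lemma~\ref{l.grad} gives
\[
\mu(r)^{-1/2}=\max_{C_r}\psi\le\frac1{2\pi r}\int_{C_r}\psi\,|dz|+\int_{C_r}|\nabla\psi|\,|dz|\le\frac3\la\int_{C_r}W\,|dz| .
\]
Average over $r$ and use the convexity of $x^{-1/2}$:
\[
\frac3{\la^2}\int_AW\,dm_2\ge\Bigl(\frac1\la\int_\rho^{\rho+\la}\mu(r)\,dr\Bigr)^{-1/2}.
\]
Since $\gamma$ meets every $C_r$, we have $\int_\rho^{\rho+\la}\mu(r)\,dr\le\int_{\gamma\cap A}p\,|dz|$.
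\end{proof}

\subsection{Proof of Theorem~\ref{t.key}}

Set
\[
\La=M+\log R,\qquad \la=\sqrt{10C_0/\La},\qquad m=\Bigl\lfloor\frac R{404\la}\Bigr\rfloor,\qquad n=25m,
\]
where $C_0$ is the absolute constant in \eqref{e.markov} below. Since $R$ is large, $\la$ is small and $n\ge R$.

A \emph{chain} is a sequence $w_1,\dots,w_m$ of points of $\la\Z^2\cap D(0,2R^4)$ such that $|w_i-w_j|\ge200\la|i-j|$. The number of chains is at most $(CR^8\la^{-2})^m\le e^{9\La m}$. To each chain we attach the annuli
\[
\{2s\la\le|z-w_j|\le(2s+1)\la\},\qquad 1\le j\le m,\quad1\le s\le25 .
\]
List them as $A_1,\dots,A_n$, in the lexicographic order of $(j,s)$.

Every choice of points $z_i\in A_i$ is $\la$-spread. Indeed, two annuli with the same center are at distance at least $\la|s-s'|$. Two annuli with centers $w_j\ne w_{j'}$ are at distance at least $98\la|j-j'|$, and their positions in the list differ by at most $49|j-j'|$. Each annulus has area at most $C$. So, by Fubini's theorem and Corollary~\ref{c.mom}, the variable
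\[
X=\prod_{i=1}^n\int_{A_i}W\,dm_2
\]
has expectation at most $e^{Cn/\la^2}$. Markov's inequality gives
\begin{equation}\label{e.markov}
\PP\Bigl\{X\ge\bigl(\tfrac15\la^{5/2}e^{\La/2}\bigr)^n\Bigr\}\le\exp\Bigl(n\Bigl(\frac{C_0}{\la^2}-\frac\La2\Bigr)\Bigr),
\end{equation}
with the same $C_0$ for all $\la\le1$. For our $\la$, the right-hand side equals $e^{-2\La n/5}=e^{-10\La m}$.

Now let $\gamma$ be a curve as in the theorem, and take $z_0\in\gamma\cap D(0,R^4)$. The curve reaches distance $R/2$ from $z_0$. So, for $1\le j\le m$, it contains a point at distance $202\la j$ from $z_0$. Let $w_j$ be a point of $\la\Z^2$ nearest to that point. The $w_j$ form a chain. The curve passes within $\la$ of each $w_j$ and has diameter greater than $102\la$, so it crosses all the annuli $A_i$.

The annuli are disjoint, so the numbers $s_i=\int_{\gamma\cap A_i}p\,|dz|$ add up to at most $2e^{-M}$. By the inequality between the geometric and arithmetic means,
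\[
\prod_is_i\le(2e^{-M}/n)^n\le(2e^{-\La})^n .
\]
Lemma~\ref{l.cross} shows that the event in \eqref{e.markov} occurs for this chain. Summing over all chains, we bound the probability in the theorem by
\[
e^{9\La m}e^{-10\La m}=e^{-\La m}\le e^{-cR\La^{3/2}}. \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{t.long}}

Every gradient arc satisfies $\int|\nabla V|\,|dz|<\pi/2$. Theorem~\ref{t.key} with $M=0$ therefore gives, for large $R$,
\begin{equation}\label{e.arc}
\PP\{\text{a gradient arc of diameter}>R\text{ meets }D(0,R^4)\}\le e^{-cR(\log R)^{3/2}}.
\end{equation}
Applying this with $R/2$ in place of $R$ proves Theorem~\ref{t.long}.\qed

\section{Proof of the partition theorem}

By \eqref{e.arc} and the Borel--Cantelli lemma, almost surely the following holds for all large integers $R$:
\begin{equation}\label{e.bdd}
\text{every gradient curve that meets $D(0,R)$ lies in $D(0,2R)$.}
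\end{equation}
So all gradient curves and all basins are bounded, and each disk meets only finitely many basins. The rest of the proof is deterministic.

\medskip\noindent\emph{The boundaries.}
Near $a\in\cZ$ we have $\nabla U(z)=(z-a)/|z-a|^2+O(1)$, so that
\begin{equation}\label{e.near}
\tfrac d{dt}|Z-a|^2=-2+O(|Z-a|).
\end{equation}
Hence $B(a)$ contains a neighbourhood of $a$ and is open. Each $z\in B(a)$ reaches $a$ in a finite time $\tau(z)$.

A gradient curve on which $U$ is unbounded below enters one of these neighbourhoods. Any other gradient curve stays in a compact set free of zeroes. It exists for all time and tends to a critical point, since $U$ is monotone along it and the critical points are isolated. For the same reason, every gradient curve exists for all negative time and starts at a critical point.

No gradient curve ends at a maximum, and exactly two end at each saddle, by the stable manifold theorem. Call the curves ending at saddles \emph{singular}. The complement $S$ of the union of the basins consists of the singular curves and the critical points. By \eqref{e.bdd} and Lemma~\ref{l.sard}, each disk meets only finitely many of these. In particular $m_2S=0$, and so $S$ is the union of the boundaries of the basins. Each $\partial B(a)$ is invariant under the flow, so it consists of finitely many whole singular curves and critical points.

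Each of these critical points is an endpoint of one of these curves. Otherwise, a punctured neighbourhood of the point would lie in $B(a)$, and the point would be a maximum. All trajectories leaving it would cross a small closed level curve and then reach $a$ in bounded time. Together with the maximum, they would fill a bounded open set with boundary $\{a\}$, which is impossible.

\medskip\noindent\emph{The area.}
The field $-\nabla U$ has divergence $2$, so $\phi_t$ multiplies areas by $e^{2t}$ by Liouville's theorem. It maps $\{z\in B(a):\tau(z)>t\}$ bijectively onto $B(a)\setminus\{a\}$. Hence
\begin{equation}\label{e.liou}
m_2\{z\in B(a):\tau(z)>t\}=e^{-2t}\,m_2B(a).
\end{equation}
By \eqref{e.near}, as $t\to0$ the set $\{z\in B(a):\tau(z)\le t\}$ lies between two disks centered at $a$ with radii $(1+o(1))\sqrt{2t}$. Thus $(1-e^{-2t})\,m_2B(a)=(2\pi+o(1))\,t$, and $m_2B(a)=\pi$.\qed

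\section{The upper bounds in Theorems~\ref{t.diam} and~\ref{t.dist}}

\subsection{Diameter of the basin}

If $\diam B_0>R$, then $B_0$ contains a point $z$ with $|z|>R/2$. If $|a_0|>R/4$, the trajectory of $0$ has diameter greater than $R/4$. Otherwise the trajectory of $z$ does. In both cases a gradient arc of diameter greater than $R/4$ meets $D(0,R)$. Now apply \eqref{e.arc} with $R/4$ in place of $R$.\qed

\subsection{The travel time}

We use the mass transport principle in the following form. Let $E\subset\C$ be a measurable random set that is determined by $U$ and is translated together with it. Let $Q=[0,1)^2$. For $j,l\in\Z^2$, the quantity
\[
\Ex\sum_{a\in\cZ\cap(Q+l)}m_2\bigl(E\cap B(a)\cap(Q+j)\bigr)
\]
depends only on $j-l$. Its sum over $l$ with $j=0$ thus equals its sum over $j$ with $l=0$. This says that
\begin{equation}\label{e.mtp}
\PP\{0\in E\}=\Ex\sum_{a\in\cZ\cap Q}m_2(E\cap B(a)).
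\end{equation}
Taking $E=\C$ gives $\Ex\,\#(\cZ\cap Q)=1/\pi$. Taking $E=\{\tau>t\}$ and using \eqref{e.liou}, we get the formula
\begin{equation}\label{e.exp}
\PP\{\tau(0)>t\}=e^{-2t},
\end{equation}
which was noted in \cite[Section~12.2]{NSV}.

\begin{lemma}[distant points travel long]\label{l.slow}
Let $R$ be large and $M>0$. Outside an event of probability at most $e^{-cRM^{3/2}}+Ce^{-cR^4}$, every $z\in B_0$ with $|z-a_0|>3R$ satisfies $\tau(z)>R^2/(2M)$.
\end{lemma}

\begin{proof}
Discard the event in Theorem~\ref{t.key} and the event $B_0\not\subset D(0,R^4)$. The trajectory from $z$ to $a_0$ splits into at most three consecutive pieces, on which $U\ge M$, $|U|\le M$ and $U\le-M$. On the first and on the last, $V$ changes by at most $\arctan e^{-M}\le e^{-M}$. So each of these has diameter at most $R$, and the middle piece has length greater than $R$. Integrating over the time spent on the middle piece, we obtain
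\[
R^2<\Bigl(\int|\nabla U(Z)|\,dt\Bigr)^2\le\tau(z)\int|\nabla U(Z)|^2\,dt\le2M\tau(z).\qedhere
\]
\end{proof}

\subsection{Distance to the sink}

By Lemma~\ref{l.slow} and \eqref{e.exp},
\[
\PP\{|a_0|>3R\}\le e^{-cRM^{3/2}}+Ce^{-cR^4}+e^{-R^2/M}.
\]
The choice $M=R^{2/5}$ gives the upper bound in Theorem~\ref{t.dist}.\qed

\section{The lower bounds in Theorems~\ref{t.diam} and~\ref{t.dist}}\label{s.low}

\subsection{Approximating a given function}

We need two classical facts. \v Sid\'ak's inequality \cite{Sid} states that
\[
\PP\{|X_i|\le t_i\text{ for all }i\}\ge\prod_i\PP\{|X_i|\le t_i\}
\]
for any countable, centered, jointly Gaussian family of real variables. The Cameron--Martin formula \cite[Section~2.4]{Bog} states that, for $F=\sum c_ke_k\in\cH$ and a measurable set $K$ of entire functions,
\[
\PP\{f-F\in K\}=e^{-\|F\|^2}\,\Ex\bigl[\mathbf 1_K(f)\,e^{-2\Re\sum\xi_k\bar c_k}\bigr].
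\]
If $K=-K$, the last exponential may be replaced by a hyperbolic cosine, and so $\PP\{f-F\in K\}\ge e^{-\|F\|^2}\PP\{f\in K\}$. Combining the two facts is a standard way to get small ball estimates; see \cite{Heg} for a similar use with critical points of Gaussian fields.

\begin{lemma}\label{l.ball}
Let $F\in\cH$, $\La\ge1$ and $w_1,\dots,w_m\in\C$. With probability at least $\exp(-\|F\|^2-Cm\La^2)$,
\[
|f(z)-F(z)|\,e^{-|z|^2/2}\le e^{-\La}\qquad\text{on }\ \bigcup_jD(w_j,\sqrt\La).
\]
\end{lemma}

\begin{proof}
By the preceding remark we may assume that $F=0$. Put $t_k=2^ke^{-6\La}$, and require $|\Re\xi_k(w_j)|\le t_k$ and $|\Im\xi_k(w_j)|\le t_k$ for all $j$ and $k$. Then, for $|z|\le\sqrt\La$, the Cauchy--Schwarz inequality gives
\[
|T_{w_j}f(z)|\le\sqrt2\,e^{-6\La}\sum_k\frac{(2\sqrt\La)^k}{\sqrt{k!}}\le2e^{-6\La}e^{4\La}\le e^{-\La}.
\]
By \eqref{e.shift}, this implies the required bound.

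By \v Sid\'ak's inequality, our requirements hold with probability at least $\bigl(\prod_k\PP\{|\Re\xi_0|\le t_k\}\bigr)^{2m}$. At most $C\La$ indices have $t_k\le1$, and each contributes a factor of at least $ce^{-6\La}$. The remaining factors are at least $1-e^{-t_k^2}$, and their product is at least $c$.
\end{proof}

\subsection{A straight channel}

Let $\Pi=[R,3R]\times[-1,1]$ and $\Pi_+=[2R,3R]\times[-1,1]$.

\begin{lemma}\label{l.chan}
Let $R$ be large, $1\le M\le R$ and $T=R^2/(4M)$. With probability at least $\exp\bigl(-CR(M+\log R)^{3/2}\bigr)$, every $z\in\Pi_+$ satisfies
\[
\phi_{-T}(z)\in\Pi,\qquad|z-\phi_{-T}(z)|\ge R/8 .
\]
\end{lemma}

\begin{proof}
Put $\eta=M/R^2$ and $F(z)=e^{(1-\eta)z^2/2}$. For $z=x+iy$, the potential of $F$ is
\[
U_F(z)=\log|F(z)|-\tfrac12|z|^2=-\tfrac12\eta x^2-\tfrac12(2-\eta)y^2 .
\]
Hence $\|F\|^2=(\eta(2-\eta))^{-1/2}\le R$ and $-\nabla U_F=(\eta x,(2-\eta)y)$.

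On the $1$-neighbourhood of $\Pi$ we have $U_F\ge-12M$. Take $\La=12M+2\log R$, and cover this neighbourhood by at most $CR/\sqrt\La$ disks of radius $\sqrt\La$. By Lemma~\ref{l.ball}, with probability at least $\exp(-R-CR\La^{3/2})$ we have $|f/F-1|\le R^{-2}$ there. Cauchy's inequality then gives
\[
|\nabla U-\nabla U_F|=\Bigl|\frac{(f/F)'}{f/F}\Bigr|\le2R^{-2}\le\tfrac12\eta R\qquad\text{on }\Pi .
\]
So the horizontal component of $-\nabla U$ lies in $[\frac12\eta R,4\eta R]$ on $\Pi$, and the field points out of $\Pi$ on both horizontal sides. A backward trajectory can therefore leave $\Pi$ only through the left side. In the time $T=1/(4\eta)$, one that starts in $\Pi_+$ moves to the left by at least $R/8$ and at most $R$.
\end{proof}

\subsection{Diameter of the basin}

Take $M=1$. On the event of Lemma~\ref{l.chan}, the basin of the point $2R$ also contains $\phi_{-T}(2R)$. By stationarity,
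\[
\PP\{\diam B_0\ge R/8\}\ge e^{-CR(\log R)^{3/2}}.
\]
This completes the proof of Theorem~\ref{t.diam}.\qed

\subsection{Distance to the sink}

Let $E=\{z:|z-a_z|\ge R/16\}$. On the event of Lemma~\ref{l.chan}, for almost every $z\in\Pi_+$ the points $z$ and $\phi_{-T}(z)$ have the same sink, so at least one of them lies in $E$. Since $\phi_T$ multiplies areas by $e^{2T}$,
\[
m_2\Pi_+\le(1+e^{2T})\,m_2(E\cap\Pi).
\]
By stationarity,
\[
\PP\{0\in E\}=\frac{\Ex\,m_2(E\cap\Pi)}{m_2\Pi}\ge\frac14\exp\Bigl(-\frac{R^2}{2M}-CR(M+\log R)^{3/2}\Bigr).
\]
The choice $M=R^{2/5}$ completes the proof of Theorem~\ref{t.dist}.\qed

\section{Diameter of the core}

\subsection{The upper bound}

Choose $\delta>0$ with $\pi e^{-1/\delta}<\eps$, and apply Lemma~\ref{l.slow} with $M=\delta R^2$. Outside an event of probability at most $Ce^{-c(\eps)R^4}$, formula \eqref{e.liou} gives
\[
m_2\bigl(B_0\setminus D(a_0,3R)\bigr)\le m_2\{z\in B_0:\tau(z)>1/(2\delta)\}=\pi e^{-1/\delta}<\eps .\tag*{\qed}
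\]

\subsection{The lower bound}

Let $N=\lceil5\pi R^2/(\pi-\eps)\rceil$ and $F=e_N$. On the circle $|z|=R$,
\[
|F(z)|\,e^{-R^2/2}\ge(R^2/N)^{N/2}e^{-R^2/2}>e^{-\La},\qquad\La=C(\eps)R^2>R^2 .
\]
Apply Lemma~\ref{l.ball} with the single disk $D(0,\sqrt\La)$. By Rouch\'e's theorem, with probability at least $\exp(-1-C\La^2)$ the function $f$ has $N$ zeroes in $D(0,R)$.

The basins of these zeroes are disjoint. So for one of them, say $a$, the set $B(a)\cap D(0,2R)$ has area at most $4\pi R^2/N<\pi-\eps$. As $D(a,R)\subset D(0,2R)$, it follows that $m_2(B(a)\setminus D(a,R))\ge\eps$.

Let $E$ be the union of all basins with this last property. Cover $D(0,R)$ by $CR^2$ translates of $Q$. Then \eqref{e.mtp} gives
\[
\PP\{0\in E\}=\pi\,\Ex\,\#(\cZ\cap E\cap Q)\ge cR^{-2}\exp(-1-C\La^2).
\]
Since $\La^2=C(\eps)^2R^4$, Theorem~\ref{t.core} follows.\qed

\section{Discussion}

The power $\frac32$ comes from one balance. Making $\nabla V$ as small as $e^{-\La}$ on one fence costs $e^{-c\La}$, while the dependence between fences at spacing $\la$ returns at most $e^{C/\la^2}$ per fence. So we can use about $R\sqrt\La$ fences, at a total cost of $e^{-cR\La^{3/2}}$. The three tail theorems correspond to $\La$ of order $\log R$, $R^{2/5}$ and $R^2$.

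The paper \cite{NSV} also gives a combinatorial procedure that changes the basins by cutting off their tentacles. That supplementary result concerns a different partition, and we have not reproved it.

\end{document}
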